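# Almost all supports give the largest possible order of mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Laurent polynomial $f$ over $\mathbb F_p$ in $d\ge2$ variables defines an algebraic $\mathbb Z^d$-action. Einsiedler and Ward bounded its order of mixing from below by the number of vertices of the Newton polygon minus one, and from above by the number of terms minus one. We prove that the upper bound is an equality for a density-one set of supports of each given size, simultaneously for all primes and all coefficients. We also count the polynomials with small order of mixing. In particular, a typical polynomial of degree $n$ has order of mixing $\gg n^d/\log n$.

## 1. Introduction

Let $d\ge 2$, let $R=\mathbb F_p[u_1^{\pm1},\dots,u_d^{\pm1}]$, and let $f\in R$ have at least two terms. Write $S(f)\subset\mathbb Z^d$ for its support and $\alpha_f$ for the $\mathbb Z^d$-action on the compact dual of $R/(f)$. Let $M(f)$ be the largest $r$ such that $\alpha_f$ is mixing on $r$ sets, with $M(f)=1$ if $\alpha_f$ is not mixing.

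### Previous results

If $f$ is irreducible and its Newton polytope has $v(f)$ vertices, then
$$v(f)-1\le M(f)\le |S(f)|-1. \tag{1}$$
This is the main theorem of Einsiedler and Ward [EW] for $d=2$. Ward [W] extended it to all $d$.

Masser [M] proved the conjecture, stated in [EW], that the order of mixing is always detected by non-mixing shapes. Derksen and Masser [DM1, DM3] showed that, for any one given action, the order of mixing and the smallest non-mixing shapes can be found effectively.

These algorithms do not say where $M(f)$ usually lies in the range (1), and to my knowledge (1) has remained the best general estimate. It determines $M(f)$ only when $S(f)$ is in convex position. For $r$ random points in a square, this has probability $\big(\binom{2r-2}{r-1}/r!\big)^2$ [Va], which decays superexponentially. For $d=2$ and degree $n$, the lower bound in (1) is always $O(n^{2/3})$, while the upper bound is typically of order $n^2$.

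The upper bound can be far from the truth. The irreducible polynomial $1+u_1+\dots+u_1^{n-1}+u_2$ has a multiple with four terms, so its order of mixing is at most $3$.

### New results

**Theorem A.** Fix $d\ge2$ and $r\ge3$. For all but $o(n^{dr})$ of the $r$-element sets $S\subset\{1,\dots,n\}^d$, we have
$$M(f)=r-1$$
for **every** prime $p$ and **every** polynomial $f$ over $\mathbb F_p$ with support $S$.

No irreducibility hypothesis is needed. The second theorem is uniform in the number of terms, the degree and the prime.

**Theorem B.** There is a constant $C=C(d)$ with the following property. For all primes $p$ and all $n,r\ge2$, at most
$$(n^Cp)^r$$
absolutely irreducible non-monomials $f\in\mathbb F_p[u_1,\dots,u_d]$ of degree at most $n$ satisfy $M(f)<r$.

For $3\le r\le n^{d-\varepsilon}$ this is sharp apart from the value of $C$ (see §7).

**Corollary 1.** Let $S\subset\mathbb Z^d$ be any finite set not contained in a line. A proportion $1-O_S(1/p)$ of the polynomials over $\mathbb F_p$ with support $S$ are absolutely irreducible and have $M(f)=|S|-1$.

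Thus, if a lattice polytope of dimension at least $2$ has $v$ vertices and $\ell$ lattice points, then for large $p$ all the orders $v-1,\dots,\ell-1$ occur with that Newton polytope.

**Corollary 2.** Let $N=\binom{n+d}{d}$, and choose $f\in\mathbb F_p[u_1,\dots,u_d]$ of degree at most $n$ uniformly at random. With probability tending to $1$ as $n\to\infty$, uniformly in $p$,
$$M(f)\ \ge\ \Big\lfloor \frac{(N-n)\log p}{\log p+C\log n}\Big\rfloor\ \gg_d\ \frac{n^d}{\log n}.$$

So even over $\mathbb F_2$, the upper bound in (1) is typically correct up to a factor $O(\log n)$. I do not know whether this factor can be removed.

The uniformity in $p$ rests on the following form of the effectivity theorem of Derksen and Masser. What matters here is that its bound does not depend on $p$.

**Theorem C.** Let $f\in\mathbb F_p[u_1,\dots,u_d]$ be irreducible of degree at most $n$, with $\alpha_f$ mixing. Put $r=M(f)+1$ and $\lambda=4rn^2(2n)^d$. Then $\alpha_f$ has a non-mixing shape of cardinality $r$ in $[-\lambda^{r-2},\lambda^{r-2}]^d$. If $p>\lambda r$, it has one in $[-\lambda r,\lambda r]^d$.

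### Method

Failure of mixing produces a short linear relation among roots of monomials on a component of $f=0$. A shortest relation is smooth at the generic point. It therefore determines the Taylor expansion of that component, and the expansion to order $p^e$ depends only on the exponents modulo $p^e$. Theorems A and B come from counting these expansions.

Large primes in Theorem A are handled by combining Ax's theorem with logical compactness, an idea of Zilber [Z]. Section 6 builds on the Wronskian method for unit equations [BM, M, DM1], using Hasse derivatives as in [SV].

## 2. Mixing and relations

We use two standard facts (see [SW], and [W, §2]).

* $M(f)$ is the minimum of $M(f_1)$ over the irreducible factors $f_1$ of $f$.
* Let $f$ be irreducible and let $K_0$ be the fraction field of $R/(f)$. Then $M(f)<r$ if and only if there are $m_1,\dots,m_r\in K_0$, not all zero, and sequences $n_i^{(j)}\in\mathbb Z^d$ whose mutual differences tend to infinity, such that
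$$\sum_i m_iu^{n_i^{(j)}}=0\quad\text{for all }j. \tag{2}$$

A shape is non-mixing when (2) holds along an unbounded sequence of its integer dilates.

Put $k=\overline{\mathbb F}_p$. Let $X\subset\mathbb G_m^d$ be an irreducible hypersurface over $k$, with function field $K$. Call $X$ *binomial* if some $u^e$ with $e\ne0$ is constant on $X$. In that case put $\rho(X)=2$. Otherwise let
$$\Gamma=\{x\in K^*: x^m=u^b\text{ for some }m\ge1,\ b\in\mathbb Z^d\}.$$
The *exponent* $\epsilon(x)=b/m$ defines a homomorphism $\Gamma\to\mathbb Q^d$ with kernel $k^*$.

A *relation of length $r$* is an equation $x_1+\dots+x_r=0$ in which the $x_i\in\Gamma$ have distinct exponents. Let $\rho(X)\ge3$ be the least length of a relation.

The next proposition is essentially due to Masser and Derksen. We derive it from the following result.

> **[DM1, Theorem 3].** Let $K_0$ be a field of characteristic $p$, and let $G\subset K_0^*$ be a subgroup whose radical $\sqrt G$ in $K_0$ is finitely generated. Let $m_1,\dots,m_t\in K_0^*$, with $t\ge3$. There is a power $q$ of $p$ such that the projective solutions over $G$ of $\sum m_iy_i=0$ with no vanishing proper subsum lie in finitely many sets $\{\pi_0\pi_1^{q^{l_1}}\cdots\pi_h^{q^{l_h}}:l_1,\dots,l_h\ge0\}$. The points $\pi_j$ are defined over $\sqrt G$, and each of these sets consists of solutions.

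The hypothesis on $\sqrt G$ holds whenever $G$ and $K_0$ are finitely generated.

**Proposition 2.1.** $M(f)=\min_X\rho(X)-1$, where $X$ runs over the components of $\{f=0\}$ over $k$.

*Proof.* We may assume that $f$ is irreducible. Fix a component $X$, so that $K_0\subset K$. If $X$ is binomial, then some $u^e$ with $e\neq0$ is a root of unity in $K_0$, and $M(f)=1$. Assume from now on that $X$ is not binomial.

Given a relation of length $r$, choose $m$ with $m\epsilon(x_i)\in\mathbb Z^d$ and $x_i^m=u^{m\epsilon(x_i)}$ for all $i$. Infinitely many powers $Q$ of $p$ are congruent modulo $m$ to a single power $Q_0$. For these,
$$\sum_i x_i^{Q_0}u^{(Q-Q_0)\epsilon(x_i)}=0.$$
Applying a $K_0$-linear map $K\to K_0$ that does not kill $x_1^{Q_0}$ gives (2). Thus $M(f)<r$. Since $m$ may be replaced by any multiple, we also obtain:
$$\{\Delta\epsilon(x_i)\}\text{ is a non-mixing shape for every common denominator }\Delta. \tag{3}$$

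Conversely, suppose (2) holds. Pass to a subsequence and a subsum so that no proper subsum vanishes. At least three terms remain, because $X$ is not binomial. Apply the quoted theorem with $G=u^{\mathbb Z^d}$.

One of the resulting sets is infinite and contains a solution $y$ with no vanishing proper subsum. Since the set is infinite, for some $j\ge1$ the coordinates of $\pi_j$ do not all have the same exponent. Increasing $l_j$ gives elements $\theta_i\in\Gamma$, not all of the same exponent, with
$$\sum_i m_iy_i\theta_i^{q^l-1}=0\quad\text{for all }l\ge0.$$

Group the indices into classes $I$ according to $\epsilon(\theta_i)$, and write $\theta_i=\zeta_i\xi_I$ with $\zeta_i\in k^*$. Choose a power $Q>1$ of $q$ with all $\zeta_i\in\mathbb F_Q$. Then
$$\sum_I\Big(\sum_{i\in I}m_iy_i\Big)\xi_I^{Q^l-1}=0\quad\text{for all }l\ge0.$$
The inner sums are nonzero, so the Moore determinant $\det(\xi_I^{Q^l})$ vanishes. Hence the $\xi_I$ are linearly dependent over $\mathbb F_Q$, and $\rho(X)\le r$. ∎

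Call a relation *reduced* if $x_1=1$ and not all the $x_i$ lie in $K^p$. Any relation can be reduced by dividing by $x_1$ and then extracting $p$-th roots finitely many times.

## 3. Germs

Let $\Omega$ be a field, let $T=(T_1,\dots,T_{d-1})$, and let $\mathfrak m$ be the maximal ideal of $\Omega[[T]]$.

**Lemma 3.1.** The equation
$$\phi=\sum_{(\delta,j)\ne(0,0),(0,1)}g_{\delta j}T^\delta\phi^j$$
has a unique solution $\phi=\sum\phi_\beta T^\beta\in\mathfrak m$. Each $\phi_\beta$ is a universal integer polynomial of degree at most $2|\beta|-1$ in the $g_{\delta j}$ with $|\delta|+j\le|\beta|$.

*Proof.* Comparing coefficients gives the recursion $\phi_\beta=\sum g_{\delta j}\phi_{\beta_1}\cdots\phi_{\beta_j}$, summed over $\delta+\beta_1+\dots+\beta_j=\beta$. By induction, each term has degree at most $1+2(|\beta|-|\delta|)-j$. This is at most $2|\beta|-1$, because $2|\delta|+j\ge2$. ∎

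A *germ* is a tuple $\gamma=(1+T_1,\dots,1+T_{d-1},1+\phi)$ with $\phi\in\mathfrak m$. The binomial series defines $\gamma^a=\prod_j\gamma_j^{a_j}$. Here exponents $a$ lie in $\mathbb Z_p^d$ in characteristic $p$, and in $\Omega^d$ in characteristic $0$.

Let $B=(b_1,\dots,b_s)$ be a tuple of exponents, and let $z\in\Omega^s$ satisfy
$$\sum_i z_i=0,\qquad \sum_i b_{id}z_i=1. \tag{4}$$
By Lemma 3.1 there is a unique germ $\gamma=\gamma_{B,z}$ with $\sum z_i\gamma^{b_i}=0$. The coefficient of $T^\beta$ in $\gamma_{B,z}^a$ has the following properties.

* **(G1)** It is a polynomial in $z$ of degree at most $2|\beta|$.
* **(G2)** In characteristic $p$, this polynomial has coefficients in $\mathbb F_p$. If $q>|\beta|$ is a power of $p$, it depends only on $a$ and $B$ modulo $q$.
* **(G3)** In characteristic $0$, it is a polynomial in $(a,B,z)$ over $\mathbb Z[1/|\beta|!]$. The same formula holds in characteristic $p>|\beta|$.

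Indeed, the exponents enter only through binomial coefficients $\binom{\cdot}{l}$ with $l\le|\beta|$.

In any number of variables, the series $(1+T)^\eta$ with distinct exponents $\eta$ are linearly independent. In characteristic $0$, they are joint eigenvectors of the operators $(1+T_j)\partial_j$ with distinct eigenvalues. In characteristic $p$, any finitely many of them become distinct group elements in the group algebra $\Omega[T]/(T_1^q,T_2^q,\dots)$ when $q$ is large.

Call $\gamma$ *degenerate* if $\gamma^e=1$ for some $e\neq0$.

**Lemma 3.2.** Suppose $\gamma^e=1$ with $e\ne0$, and $\sum w_i\gamma^{a_i}=0$ with all $w_i\in\Omega^*$. Then for every $i$ there is $j\ne i$ such that $\gamma^{a_i}=\gamma^{a_j}$ and $a_i-a_j$ is parallel to $e$.

*Proof.* Necessarily $e_d\neq0$. Rescale so that $e_d=q$, where $q$ is a power of $p$, or $q=1$ in characteristic $0$. Then $(\gamma^a)^q=\gamma^{qa-a_de}$, and the last coordinate of this exponent is $0$. Raise the equation to the $q$-th power. By the independence just noted, each of the vectors $qa_i-a_{id}e$ occurs at least twice. Both assertions follow. ∎

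### The germ of a hypersurface

Let $X$ be non-binomial, and suppose that $u_1,\dots,u_{d-1}$ is a separating transcendence basis of $K/k$. Taylor expansion is the $k$-algebra homomorphism
$$\tau:K\to K[[T]],\qquad \tau(x)=\sum_\beta D_\beta(x)T^\beta,$$
determined by $D_0=\mathrm{id}$ and $\tau(u_j)=u_j(1+T_j)$ for $j<d$. The operator $D_\beta$ is $u^\beta$ times a Hasse derivative. We use the following standard properties, in which $q\ge p$ is a power of $p$.

* **(D1)** For $c\in K$, the operator $x\mapsto D_\delta(cD_\beta x)$ is a $K$-linear combination of the $D_\eta$ with $|\eta|\le|\delta|+|\beta|$.
* **(D2)** The $D_\beta$ with $|\beta|<q$ are $K^q$-linear. An element killed by all $D_\beta$ with $0<|\beta|\le q/p$ lies in $K^q$.
* **(D3)** The monomials $u_1^{\beta_1}\cdots u_{d-1}^{\beta_{d-1}}$ with $0\le\beta_j<p$ form a basis of $K$ over $K^p$.

The *germ of $X$* is $\gamma_X=(\tau(u_j)/u_j)_{j\le d}$. The group $1+\mathfrak m$ is torsion-free, so $\tau(x)=x\gamma_X^{\epsilon(x)}$ for every $x\in\Gamma$ with $p$-integral exponent.

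**Lemma 3.3.** Let $X$ be non-binomial and $s=\rho(X)$. Take a reduced relation of length $s$, and raise it to the least power $p^e$, $e\ge0$, that makes its exponents $p$-integral. Let $B=(b_1=0,b_2,\dots,b_s)$ be the resulting exponents. After a permutation of the coordinates, $u_1,\dots,u_{d-1}$ is a separating basis and $\gamma_X=\gamma_{B,z}$ for some $z\in K^s$ satisfying (4).

*Proof.* Write the resulting relation as $\sum x_i=0$. An element of $\Gamma$ with exponent in $p\mathbb Z_p^d$ has a prime-to-$p$ power in $K^p$, and so itself lies in $K^p$. By reducedness and the choice of $e$, some $b_{ij}$ is therefore a $p$-adic unit. Permute the coordinates so that $j=d$.

The sum $\sigma=\sum_i b_{id}x_i$ has between $1$ and $s-1$ nonzero terms. By minimality of $s$, we have $\sigma\ne0$. Differentiating the relation gives
$$\sum_j\Big(\sum_i b_{ij}x_i\Big)\frac{du_j}{u_j}=0.$$
Hence $du_1,\dots,du_{d-1}$ span the differentials of $K/k$, and $u_1,\dots,u_{d-1}$ is a separating basis. Applying $\tau$ to the relation gives $\sum x_i\gamma_X^{b_i}=0$. Take $z_i=x_i/\sigma$. ∎

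## 4. Theorem A for one prime

Fix $s<r$. For tuples of exponents $A=(a_1,\dots,a_r)$ and $B=(0,b_2,\dots,b_s)$, consider the following system in unknowns $z$ and $w$:
$$\Sigma(A,B):\qquad z\text{ satisfies (4)},\qquad w_1\cdots w_r\ne0,\qquad \sum_{i=1}^r w_i\gamma_{B,z}^{a_i}=0 .$$

Let $\mathcal P$ be the set of $A$ for which $a_i-a_j$ and $a_{i'}-a_{j'}$ are linearly dependent for two different pairs $\{i,j\}\neq\{i',j'\}$. This is a proper algebraic subset, so it has $p$-adic measure zero and natural density zero. Outside $\mathcal P$, the $a_i$ are distinct.

**Proposition 4.1.** Let $Z$ be the set of $A\in(\mathbb Z_p^d)^r$ such that, for some $B$, the system $\Sigma(A,B)$ is solvable in some field of characteristic $p$. Then $Z$ is closed and has Haar measure zero.

The key is a rigidity lemma. Let $\gamma$ be a nondegenerate germ over $k$. A *circuit* of $\gamma$ is a tuple $A=(a_1,\dots,a_m)$ such that the series $\gamma^{a_i}$ are minimally linearly dependent over $k$. It is *normalized* if $a_1=0$. A normalized circuit has a unique equation $\sum w_i\gamma^{a_i}=0$ with $w_1=1$, and all the $w_i$ are nonzero.

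Let $L$ be the least power of $p$ such that

1. $\gamma^e\not\equiv1\pmod{\mathfrak m^L}$ for all $e\in\mathbb Z_p^d\setminus p\mathbb Z_p^d$;
2. $\gamma^{a_2},\dots,\gamma^{a_m}$ are linearly independent modulo $\mathfrak m^L$.

Such an $L$ exists. For condition 1 this follows from compactness of $\mathbb Z_p^d\setminus p\mathbb Z_p^d$. Call $(m,w,L,A\bmod L)$ the *label* of $(\gamma,A)$. Since $k$ is countable, there are only countably many labels.

**Lemma 4.2 (rigidity).** Suppose $(\gamma,A)$ and $(\gamma',A')$ have the same label. If $\gamma\equiv\gamma'\pmod{\mathfrak m^{LQ}}$ for a power $Q$ of $p$, then $A\equiv A'\pmod Q$. In particular, a nondegenerate germ has only countably many normalized circuits.

*Proof.* Suppose $A\ne A'$. Write $a_i'=a_i+qe_i$, where $q\ge L$ is a power of $p$, $e_1=0$, and some $e_i\notin p\mathbb Z_p^d$.

Let $\mu$ be the least order of vanishing among the series $\gamma^{e_i}-1$. By condition 1, $\mu<L$. Write
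$$\gamma^{e_i}-1\equiv\sum_{|\beta|=\mu}c_{i\beta}T^\beta\pmod{\mathfrak m^{\mu+1}}.$$
Then
$$\sum_i w_i\gamma^{a_i'}=\sum_{i\ge2}w_i\gamma^{a_i}(\gamma^{e_i}-1)^q\equiv\sum_{|\beta|=\mu}T^{q\beta}h_\beta\pmod{\mathfrak m^{q(\mu+1)}},$$
where $h_\beta=\sum_{i\ge2}w_ic_{i\beta}^q\gamma^{a_i}$.

By condition 2, some $h_\beta$ has a nonzero term of degree less than $L\le q$. The monomials $T^{q\beta+\delta}$ with $|\delta|<q$ are all distinct, so this term does not cancel. Thus $\sum w_i\gamma^{a_i'}$ has order less than $q(\mu+1)\le Lq$.

On the other hand, this series is congruent modulo $\mathfrak m^{LQ}$ to $\sum w_i(\gamma')^{a_i'}=0$. Hence $q>Q$, which proves the first assertion. Taking $\gamma'=\gamma$ shows that $\gamma$ has at most one normalized circuit with each label. ∎

*Proof of Proposition 4.1.* After adding a variable inverse to $w_1\cdots w_r$, the system $\Sigma(A,B)$ is an infinite family of polynomial equations over $\mathbb F_p$ in finitely many unknowns. By the Nullstellensatz, either it is solvable in $k$, or finitely many of its equations generate the unit ideal. By (G2), the second alternative is an open condition on $(A,B)$. So $Z$ is the projection of a compact set, and is closed.

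Now let $A\in Z\setminus\mathcal P$. Choose $B$ and a solution $(z,w)$ over $k$, and put $\gamma=\gamma_{B,z}$. By Lemma 3.2 and $r\ge3$, the germ $\gamma$ is nondegenerate. There are two cases.

*Case 1: $A$ is a circuit of $\gamma$.* This condition is invariant under a common translation of the $a_i$. So we may assume $a_1=0$ and measure in $(\mathbb Z_p^d)^{r-1}$.

Fix $z$ and the label; there are countably many choices. By (G2) and Lemma 4.2, the class of $B$ modulo $LQ$ determines $A$ modulo $Q$. The set of such $A$ therefore has outer measure at most
$$(LQ)^{d(s-1)}\,Q^{-d(r-1)}.$$
This tends to $0$ as $Q\to\infty$, because $s<r$.

*Case 2: for some $i$, the series $\gamma^{a_l}$ with $l\ne i$ are dependent.* For fixed $i$, the set of such $A$ is the projection of a Borel set of tuples $(A,B,z,w)$, so it is measurable. Fix the distinct vectors $a_l$, $l\ne i$. By Fubini's theorem, it suffices to show that only countably many $a_i$ are possible.

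For each nonzero vector $(w_l')$ over $k$, the series
$$\sum_{l\ne i}w_l'\,(1+T_1)^{a_{l1}}\cdots(1+T_{d-1})^{a_{l,d-1}}(1+Y)^{a_{ld}}$$
is a nonzero element of the factorial ring $k[[T,Y]]$. It therefore has finitely many factors of the form $Y-\phi(T)$ with $\phi\in\mathfrak m$. Hence only countably many germs $\gamma$ are possible.

Since $w_i\ne0$, the series $\gamma^{a_i}$ lies in the span of the others. So $a_i$ belongs to a circuit together with some of the $a_l$. By Lemma 4.2, each $\gamma$ allows only countably many values of $a_i$. ∎

## 5. Theorem A for all primes

Call $A\in(\mathbb Z^d)^r\setminus\mathcal P$ *$p$-bad* if some $f=\sum c_iu^{a_i}$ with $c_i\in\mathbb F_p^*$ has $M(f)\ne r-1$. We must show that the tuples that are $p$-bad for some $p$ have density zero.

Such an $f$ has no binomial component. Otherwise it would vanish on a hypersurface $u^e=\zeta$ with $e$ primitive. Every line in direction $e$ meeting $A$ would then contain at least two of its points, and this forces $A\in\mathcal P$.

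On each component, $f=0$ is a relation of length $r$. By Proposition 2.1, some component $X$ therefore has $3\le s=\rho(X)<r$. In particular $r\ge4$. Permute the coordinates as in Lemma 3.3 and apply $\tau$ to the equation $f=0$. We find that
$$\Sigma(A,B)\text{ has a solution in }K\text{ with }\gamma_{B,z}=\gamma_X\text{ and }w_i=c_iu^{a_i}. \tag{5}$$

By Proposition 4.1, the $p$-bad tuples lie in a closed null subset of $\mathbb Z_p^{dr}$. Such a set meets $o(p^{edr})$ residue classes modulo $p^e$ as $e\to\infty$. Hence **for each fixed $p$, the $p$-bad tuples have density zero.**

To treat all large primes at once we use two published results.

> **Ax [A].** Let $\Omega$ have characteristic $0$, and let $\ell_1,\dots,\ell_m\in\mathfrak m$ be linearly independent over $\mathbb Q$. Then
> $$\operatorname{trdeg}_\Omega\Omega(\ell_1,\dots,\ell_m,e^{\ell_1},\dots,e^{\ell_m})\ge m+\operatorname{rank}(\partial\ell_t/\partial T_j).$$

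> **Ekedahl's sieve [P, Lemma 5.1].** Let $F,G\in\mathbb Z[x_1,\dots,x_m]$ be coprime over $\mathbb Q$. The upper density of the set of $a\in\mathbb N^m$ such that some prime $p>P$ divides both $F(a)$ and $G(a)$ tends to $0$ as $P\to\infty$.

An *affine relation* on $A$ is an equation $\sum m_ia_i=0$, where the $m_i$ are integers, not all zero, with $\sum m_i=0$.

**Lemma 5.1.** Suppose $\Sigma(A,B)$ has a solution in a field $\Omega$ of characteristic $0$, and put $\gamma=\gamma_{B,z}$. Then either $A$ satisfies an affine relation, or $\gamma^{a_i}=\gamma^{a_j}$ for some $i\ne j$.

*Proof.* By Lemma 3.2 we may assume that $\gamma$ is nondegenerate. Let $e_1,\dots,e_m$ be a $\mathbb Z$-basis of the group generated by the $a_i$ and $b_j$. Let $\nu$ be the dimension of its $\Omega$-span.

The series $\ell_t=\log\gamma^{e_t}$ are linearly independent over $\mathbb Q$, and they generate a field of transcendence degree at most $\nu$ over $\Omega$. Their $\Omega$-span contains $\nu-1$ independent linear forms in the $\log(1+T_j)$, so their Jacobian has rank at least $\nu-1$. By Ax's theorem, the point $y=(\gamma^{e_1},\dots,\gamma^{e_m})$ has transcendence degree at least $m-1$. The prime ideal of Laurent polynomials over $\Omega$ vanishing at $y$ is therefore principal, say $(h)$.

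Express the exponents in the basis $(e_t)$. Then $h$ divides both $F=\sum w_iY^{a_i}$ and $G=\sum z_jY^{b_j}$, and $G\ne0$ by (4).

Suppose $A$ satisfies no affine relation. Then the Newton polytope of $F$ is an $(r-1)$-simplex. Every Minkowski summand of a simplex is a point or a homothetic copy of it. Since $h$ is not a monomial, its Newton polytope has dimension $r-1$. Hence $G$ has at least $r$ terms, contradicting $s<r$. ∎

**Lemma 5.2.** There is $H=H(d,r)\ge1$ with the following property. If $\Sigma(A,B)$ has a solution in characteristic $p>H$, and $\gamma=\gamma_{B,z}$, then either

* (a) $A$ satisfies modulo $p$ an affine relation with all $|m_i|\le H$; or
* (b) $\gamma^{a_i}\equiv\gamma^{a_j}\pmod{\mathfrak m^2}$ for some $i\ne j$.

*Proof.* Fix $s<r$, and regard the coordinates of $A,B,z,w$ as constant symbols. Consider the following first-order sentences:

* the axioms for fields of characteristic $0$;
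* the conditions of $\Sigma(A,B)$, with denominators cleared;
* the negations of all affine relations on $A$;
* the negation of (b).

By Lemma 5.1 they are inconsistent. By compactness, finitely many of them are already inconsistent. Choose $H$ larger than every excluded characteristic, every order $|\beta|$, and every coefficient $|m_i|$ occurring in this finite set. By (G3), a counterexample in characteristic $p>H$ would satisfy the whole finite set. Finally, take the maximum of $H$ over $s$. ∎

*Proof of Theorem A.* Let $A$ be $p$-bad with $p>H$, and apply Lemma 5.2 to (5).

Suppose (a) fails. Then (b) holds with $e=a_i-a_j\not\equiv0\pmod p$. All first derivatives of $u^e$ vanish, so $u^e\in K^p$. By (D3), $e_d\not\equiv0\pmod p$.

Consequently each line in $\mathbb F_p^d$ with direction $e$ contains exactly one point $(\beta,0)$. If $a$ reduces to a point of that line, then $u^a\in u^{(\beta,0)}K^p$. By (D3) again, the subsum of $f$ belonging to each such line vanishes on $X$. Each nonempty subsum has at least $\rho(X)\ge3$ terms. Since $r\ge4$, we conclude:

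* (b′) two different triples of points of $A$ are collinear modulo $p$.

In case (a), $p$ divides the values of the coprime linear forms $\sum m_ia_{i1}$ and $\sum m_ia_{i2}$. In case (b′), $p$ divides the two determinants that express collinearity in the first two coordinates. These are irreducible polynomials involving different sets of variables, so they are coprime.

Only finitely many pairs of polynomials arise. By Ekedahl's sieve, the tuples that are $p$-bad for some $p>P$ have upper density tending to $0$ as $P\to\infty$. Those that are $p$-bad for some $p\le P$ have density zero. The theorem follows. ∎

## 6. A bound independent of the characteristic

Let $X$ be non-binomial of degree at most $n$. Put $r=\rho(X)$, $\kappa=(2n)^d$ and $\lambda=4rn^2\kappa$. By Proposition 2.1 and (3), Theorem C follows from the next result.

**Proposition 6.1.** There is an integer $1\le\Delta\le\kappa$ with $\Delta\epsilon(\Gamma)\subset\mathbb Z^d$ such that every reduced relation of length $r$ satisfies $\|\Delta\epsilon(x_i)\|_\infty\le\lambda^{r-2}$. If $p>\lambda r$, then $\|\Delta\epsilon(x_i)\|_\infty\le\lambda r$.

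*Proof.* We use Weil divisors on the normalization of the closure of $X$ in $\mathbb P^d$, with degrees taken against the hyperplane class. For $y\in K^*$, let $h(y)$ be the degree of its polar divisor. Then $h(u_j)\le n$. Viewed as an integer vector, $\operatorname{div}y$ has $\ell^1$-norm at most $2h(y)$. It vanishes only when $y\in k^*$.

**Step 1: the lattice of exponents.** The vectors $\operatorname{div}u_1,\dots,\operatorname{div}u_d$ are independent, because $X$ is not binomial. Let $\Delta$ be the absolute value of a nonzero $d\times d$ minor of the matrix they form. A determinant is bounded by the product of the $\ell^1$-norms of its columns, so $\Delta\le\kappa$. Cramer's rule gives
$$\Delta\epsilon(y)\in\mathbb Z^d,\qquad\|\Delta\epsilon(y)\|_\infty\le\kappa h(y)\qquad(y\in\Gamma). \tag{6}$$

We also have
$$y\in\Gamma\cdot(K^*)^q\ \text{ and }\ 2\kappa h(y)<q\quad\Longrightarrow\quad y\in\Gamma. \tag{7}$$
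Indeed, every minor of size $d+1$ of $(\operatorname{div}u_1,\dots,\operatorname{div}u_d,\operatorname{div}y)$ is divisible by $q$ and has absolute value at most $2\kappa h(y)$. So all these minors vanish, and $\operatorname{div}y$ is a rational combination of the $\operatorname{div}u_j$.

**Step 2: logarithmic derivatives.** Order the coordinates so that $\tau$ is defined, and let $F$ be the polynomial equation of $X$. Expand
$$F\big(u_1(1+T_1),\dots,u_{d-1}(1+T_{d-1}),u_d(1+Y)\big)=\sum F_{\delta j}(u)T^\delta Y^j .$$
Each $F_{\delta j}$ has degree at most $n$, and $F_{01}=u_d\partial_dF$ is nonzero on $X$. The ratios $F_{\delta j}/F_{01}$ therefore have poles bounded by a single effective divisor $E$ of degree at most $n^2$.

Consider the series in $1+\mathfrak m$ whose $T^\beta$-coefficient has poles bounded by $2|\beta|E$ for every $\beta$. They form a group, which contains the coordinates of $\gamma_X$ by Lemma 3.1. This group is closed under taking roots in $1+\mathfrak m$: use the binomial series for roots of order prime to $p$, and compare coefficients for $p$-th roots. Hence it contains $\tau(y)/y$ for every $y\in\Gamma$.

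Let $x=(x_1,\dots,x_r)$ be a reduced relation, and let $J_s$ be the matrix $(D_\beta x_i/x_i)$ with rows indexed by $|\beta|\le s$. Its $\nu\times\nu$ minors have poles bounded by $2\nu sE$. Therefore
$$\text{a ratio of two nonzero }\nu\times\nu\text{ minors of }J_s\text{ has height at most }2\nu sn^2. \tag{8}$$

**Step 3: the rank cannot stall.** Let $V_s\subset K^r$ be the span of the vectors $D_\beta x$ with $|\beta|\le s$. Every vector in $V_s$ has coordinate sum zero.

*Claim.* Suppose $s\geq1$ and $2\le\dim V_s\le r-2$. If $q>(\lambda-1)s$ is a power of $p$, then $V_{s+q/p}\ne V_s$.

Suppose instead that equality holds, and put $\nu=\dim V_s$. After reordering, $V_s$ has a basis $v_1,\dots,v_\nu$ forming the rows of a matrix $(I_\nu\mid(c_{ij}))$.

By (D1), $V_s$ is stable under $D_\delta$ for $0<|\delta|\le q/p$. The first $\nu$ coordinates of $D_\delta v_i$ vanish, so $D_\delta v_i=0$. By (D2), all the $c_{ij}$ lie in $K^q$.

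Fix $j>\nu$ and put $y_i=c_{ij}x_i/x_j$. Then
$$\frac{D_\beta x_j}{x_j}=\sum_{i\le\nu}y_i\frac{D_\beta x_i}{x_i}\qquad(|\beta|\le s).$$
The first $\nu$ columns of $J_s$ are independent. By Cramer's rule and (8), each nonzero $y_i$ satisfies
$$2\kappa h(y_i)\le4\kappa\nu sn^2\le(\lambda-1)s<q.$$
By (7), it lies in $\Gamma$.

The elements $x_1,\dots,x_\nu$ are linearly independent over $K^q$, since by (D2) a dependence would give one among those columns. Hence the nonzero $y_i$ are linearly independent over $k$, and so have distinct exponents.

The case $\beta=0$ reads $\sum y_i-1=0$. This equation has at most $\nu+1<r$ terms, so it cannot be a relation. Thus some nonzero $y_i$ is constant. By independence, it is the only nonzero $y_i$.

So each column of $(c_{ij})$ has exactly one nonzero entry, and the $v_i$ have disjoint supports. Since $x=\sum_{i\le\nu}x_iv_i$ and $\nu\ge2$, the vector $x_1v_1$ is the restriction of $x$ to a nonempty proper set of indices. Its coordinate sum is zero, which contradicts the minimality of $r$. This proves the claim.

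**Step 4: conclusion.** Since $x$ is reduced, $\dim V_1\ge2$. In the claim, take $q$ to be the least power of $p$ exceeding $(\lambda-1)s$. Then $s+q/p\le\lambda s$. Iterating gives $\dim V_s=r-1$ for $s=\lambda^{r-3}$.

If $p>\lambda r$, we may take $q=p$ for each $s\le r-3$. Then $\dim V_s=r-1$ already for $s=r-2$.

For these values of $s$, the kernel of $J_s$ is spanned by $x$. As $x_1=1$, each $x_i$ is, up to sign, a ratio of minors of size $r-1$. By (6) and (8),
$$\|\Delta\epsilon(x_i)\|_\infty\le2\kappa rsn^2\le\lambda s.$$
This gives both bounds. ∎

## 7. Proof of Theorem B and its corollaries

We use two standard consequences of Bézout's theorem.

* The closure of the image of a polynomial map $\mathbb A^r\to\mathbb A^N$ of degree at most $D$, where $D\ge1$, has degree at most $D^r$.
* An irreducible affine variety over $k$ of dimension $e$ and degree $\delta$ contains at most $\delta p^e$ points of $\mathbb F_p^N$.

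*Proof of Theorem B.* Put $N=\binom{n+d}d\le(2n)^d$. We count the $f$ of degree exactly $n\ge1$ whose hypersurface $X$ has $\rho(X)=r$. It suffices to bound their number by $(2n)^{O_d(r)}p^r$ and then sum over $n$ and $r$.

If $r=2$, then $f$ has two terms, and there are at most $N^2p^2$ choices. So assume $3\le r\le N$. Let $q$ be the least power of $p$ exceeding $n^2$.

Apply Lemma 3.3 to each $f$. Define the *type* of $f$ to be the chosen permutation of the coordinates together with $B\bmod q$.

*There are at most $(2n)^{O_d(r)}$ types.* If $p\le\lambda r$, then $q\le\lambda rn^2$, and there are at most $d!\,q^{dr}$ types. If $p>\lambda r$, then $p\nmid\Delta$, so $B$ is the exponent tuple of a reduced relation. Proposition 6.1 then leaves at most $d!\,\kappa(2\lambda r+1)^{dr}$ types. In both cases the claimed bound follows from $\lambda r\le(2n)^{O(d)}$.

*Each type contains at most $(3n^2Np)^r$ polynomials.* Fix a type. The equations (4) define an affine space $\mathcal A$ of dimension $r-2$. For $z\in\mathcal A$ and $P\in k^d$, consider the linear map
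$$\Phi(z,P):F\longmapsto F(P\gamma_{B,z})\bmod\mathfrak m^{n^2+1}$$
on the $N$-dimensional space of polynomials of degree at most $n$. Here $P\gamma$ is the coordinatewise product. By (G1) and (G2), the matrix of $\Phi$ depends only on the type, and its entries are polynomials in $(z,P)$ of degree at most $2n^2+n\le3n^2$.

Let $f$ have this type, and let $z\in K^r$ be as in Lemma 3.3. Let $X^\circ\subset X$ be the dense open set on which $z$ is regular and $\partial_df\ne0$. For $P\in X^\circ(k)$, specialize the identity $f(u\gamma_{B,z})=0$ at $P$. This shows that $P\gamma_{B,z(P)}$ is the formal parametrization of $X$ at the smooth point $P$.

A polynomial $F$ in $\ker\Phi(z(P),P)$ therefore vanishes on $X$ to order greater than $n^2$ at $P$. Bézout's theorem, applied in a general plane through $P$, forces $F$ to vanish on $X$. Since $\deg F\le\deg f$, we obtain
$$\ker\Phi(z(P),P)=kf. \tag{9}$$

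There are only finitely many $f$ under consideration. So we can choose one line $\mathcal L\subset k^d$ that meets every $X^\circ$, and a point $P_f\in\mathcal L\cap X^\circ$ for each $f$. By (9), we can then choose one constant matrix $G$ with $N-1$ rows such that every $G\Phi(z(P_f),P_f)$ has rank $N-1$.

Let $\Psi(z,P)\in k^N$ be the vector of signed maximal minors of $G\Phi(z,P)$. At $(z(P_f),P_f)$ it is a nonzero multiple of $f$. So every $f$ of this type lies in the image of
$$\mathbb A^1\times\mathcal A\times\mathcal L\to\mathbb A^N,\qquad(t,z,P)\mapsto t\Psi(z,P).$$
The source is $\mathbb A^r$, and the map has degree at most $3n^2N$. Its image therefore contains at most $(3n^2Np)^r$ points of $\mathbb F_p^N$.

Multiplying the two bounds proves the theorem. ∎

*Proof of Corollary 1.* Translate $S$ so that each coordinate has minimum $0$ on $S$. The monomials in $S$ define a map from $\mathbb G_m^d$ to projective space whose image has dimension at least $2$. By Bertini's theorem, the generic polynomial with support $S$ is absolutely irreducible in characteristic $0$.

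By the Bertini–Noether theorem, there is a nonzero integer polynomial in the coefficients whose nonvanishing guarantees absolute irreducibility over any field. This excludes $O_S(p^{|S|-1})$ polynomials. Theorem B with $r=|S|-1$ excludes another $O_S(p^{|S|-1})$. The remaining ones have $M(f)=|S|-1$ by (1). ∎

*Proof of Corollary 2.* Let $r$ be the integer in the statement. By Theorem B, the probability that $f$ is absolutely irreducible with $M(f)<r$ is at most $(n^Cp)^rp^{-N}\le p^{-n}$.

It remains to check that $f$ is absolutely irreducible with high probability. Put $\nu_i=\binom{i+d}d-1$, a convex sequence with $\nu_0=0$. A polynomial of degree $n$ that is not absolutely irreducible is, up to a scalar, of one of two kinds:

* a product of polynomials of degrees $i$ and $n-i$, with $0<i<n$;
* a norm from $\mathbb F_{p^e}$ of a polynomial of degree $n/e$, with $e\ge2$.

Up to scalars, there are $O(p^{\nu_i+\nu_{n-i}})$ and $O(p^{e\nu_{n/e}})$ of these, respectively. By convexity, both exponents are at most $\nu_1+\nu_{n-1}\le\nu_n+d-n-1$. So the probability that $f$ has degree less than $n$, or is not absolutely irreducible, is $O(np^{d-n-1})$. ∎

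**Sharpness of Theorem B.** Let $f=cu_d^n+u_1g$, where $c\ne0$, $g(0)\ne0$, $\deg g<n$, and $g$ has $r-1$ terms. Then $f$ is absolutely irreducible by Eisenstein's criterion at $u_1$, and $M(f)<r$ by (1). There are $\binom{\nu_{n-1}}{r-2}(p-1)^r$ such polynomials. For $3\le r\le n^{d-\varepsilon}$ and large $n$, this is at least $(n^{\varepsilon/4}p)^r$.

## References

[A] J. Ax, On Schanuel's conjectures, *Ann. of Math.* 93 (1971), 252–268.

[BM] W. D. Brownawell and D. W. Masser, Vanishing sums in function fields, *Math. Proc. Cambridge Philos. Soc.* 100 (1986), 427–434.

[DM1] H. Derksen and D. Masser, Linear equations over multiplicative groups, recurrences, and mixing I, *Proc. London Math. Soc.* 104 (2012), 1045–1083; arXiv:1010.4519.

[DM3] H. Derksen and D. Masser, Linear equations over multiplicative groups, recurrences, and mixing III, *Ergodic Theory Dynam. Systems* 38 (2018), 2625–2643.

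[EW] M. Einsiedler and T. Ward, Asymptotic geometry of non-mixing sequences, *Ergodic Theory Dynam. Systems* 23 (2003), 75–85.

[M] D. W. Masser, Mixing and linear equations over groups in positive characteristic, *Israel J. Math.* 142 (2004), 189–204.

[P] B. Poonen, Squarefree values of multivariable polynomials, *Duke Math. J.* 118 (2003), 353–373.

[SV] K.-O. Stöhr and J. F. Voloch, Weierstrass points and curves over finite fields, *Proc. London Math. Soc.* 52 (1986), 1–19.

[SW] K. Schmidt and T. Ward, Mixing automorphisms of compact groups and a theorem of Schlickewei, *Invent. Math.* 111 (1993), 69–76.

[Va] P. Valtr, Probability that $n$ random points are in convex position, *Discrete Comput. Geom.* 13 (1995), 637–643.

[W] T. Ward, Mixing and tight polyhedra, in *Dynamics & Stochastics*, IMS Lecture Notes Monogr. Ser. 48 (2006); arXiv:math/0503569.

[Z] B. Zilber, Exponential sums equations and the Schanuel conjecture, *J. London Math. Soc.* 65 (2002), 27–44.
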